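\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\noin}{\noindent}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\KK}{{\mathbb{K}}}
\newcommand{\LL}{{\mathbb{L}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\oo}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\hh}{\widehat}

\begin{document}

\title{The fields of values of Scott modules and \\
the Galois symmetries of the trivial source ring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\small

\begin{abstract}
\noin Barker expressed the primitive idempotents of the trivial source
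algebra in terms of a canonical basis, using only Brauer characters and
M\"{o}bius functions. He left open the same problem for the basis of
indecomposable modules. We shall show that no formula of that kind
exists for the indecomposable modules, at any prime $p$, even for
solvable groups. The obstruction is arithmetical, and we determine it
exactly. A number field is the field of values of a Scott module of a
finite group if and only if it is real and abelian and $p$ splits
completely in it. Every such field occurs for a solvable group. As a
corollary, although all Galois automorphisms permute the canonical
bases of solvable groups, those that permute the indecomposable trivial
source modules of all solvable groups form just the closed subgroup
generated by the Frobenius automorphism and complex conjugation.

\smallskip
\noin 2020 {\it Mathematics Subject Classification.}
Primary: 20C20; Secondary: 19A22, 20D10.

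\smallskip
\noin {\it Keywords:} Trivial source ring, Scott module, field of
values, species table, solvable group.
\end{abstract}

\section{Introduction}

The table of marks of a finite group $G$ has an explicit inverse, found
by Gluck \cite{Glu81} and Yoshida \cite{Yos83}. When $G$-sets are
replaced by direct summands of permutation modules, the role of the
table of marks passes to the table of species of the indecomposable
summands. That table is much harder to compute. This paper identifies
a reason for the difficulty.

Let $\FF$ be an algebraically closed field of prime characteristic $p$.
Let $\KK$ be the subfield of $\mathbb{C}$ generated by the roots of
unity of order prime to $p$. We identify those roots of unity with the
roots of unity in $\FF$, so that Brauer characters take values in
$\KK$. Put $\Gamma = \Gal(\KK/\QQ)$. Apart from Galois groups, all our
groups are finite. All our modules are finite-dimensional.

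A {\bf trivial source} $\FF G$-module is a direct summand of a
permutation module. The split Grothendieck ring of these modules is the
{\bf trivial source ring} $T(G)$. It has two natural $\ZZ$-bases. Both
are indexed by the conjugacy classes of pairs $(P,\phi)$, where $P$ is
a $p$-subgroup and $\phi$ is an irreducible Brauer character of
$\oo{N}_G(P) = N_G(P)/P$. Let $E_\phi$ be the projective indecomposable
$\FF \oo{N}_G(P)$-module belonging to $\phi$. Inflating it to $N_G(P)$
and inducing to $G$, we get a module $N_{P,\phi}$. The classes
$[N_{P,\phi}]$ form the {\bf canonical basis} of \cite{Bar}. The other
basis consists of the classes $[M_{P,\phi}]$, where $M_{P,\phi}$ is the
unique indecomposable summand of $N_{P,\phi}$ with vertex $P$. The
modules $M_{P,1}$ are the {\bf Scott modules}.

Boltje and Bouc--Th\'{e}venaz gave formulas for the primitive
idempotents of $\KK T(G)$; see \cite{BT10} and the account in
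\cite{Bar}. Barker \cite[3.4, 3.6]{Bar} found both transition matrices
between the idempotents and the canonical basis. Their entries are
rational combinations of character values. He noted in
\cite[Section 2]{Bar} that he had no explicit formula for the
corresponding matrices for the basis $[M_{P,\phi}]$.

One might hope for such a formula at least when $G$ is solvable. For
those groups, by theorems of Fong and Swan, the ordinary characters
determine the irreducible Brauer characters, and the projective Scott
module $M_{1,1}$ is a permutation module. Our main result, Theorem
\ref{2.3}, shows that the other Scott modules of solvable groups behave
quite differently. It classifies the fields of values of the Scott
modules of all finite groups, and it realizes each of those fields with
a solvable group. Corollary \ref{2.4} then determines the Galois
automorphisms that respect the basis $[M_{P,\phi}]$. Thus our answer to
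the problem is a negative one, as regards formulas built from
characters and counting. It does not exclude formulas that use the
modules themselves, such as the rank formula in Lemma \ref{3.1}.

We shall prove the theorem in Section 3. Some of the ingredients are
well-known. The rank formula goes back to Robinson \cite{Rob89}. The
modules for extraspecial groups that we use are those of Hall--Higman
\cite{HH56}, and their tensor products underlie the known realizations
of endo-permutation modules as sources of simple modules; see Mazza
\cite{Maz03}. We shall convert the projective parts of those tensor
products into ideals generated by products $\prod_i (u_i - 1)$ in
abelian group algebras. Such products were used for a different purpose
by Nagy--Pach \cite{NP}. The main step is to construct a product whose
ideal has a prescribed field of values. In Section 4 we shall show that
non-abelian Sylow subgroups at primes other than $p$ cannot be avoided.

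\section{Statement of the realization theorem}

We begin with some standard facts, for which see \cite{Bro85} and
\cite[Section 2]{BT10}. Given a trivial source $\FF G$-module $M$ and a
$p$-subgroup $Q$, the Brauer quotient $M[Q]$ is a trivial source
$\FF \oo{N}_G(Q)$-module. For a $p'$-element $s$ of $\oo{N}_G(Q)$, let
$\epsilon_{Q,s}[M]$ be the value at $s$ of the Brauer character of
$M[Q]$. The maps $\epsilon_{Q,s} : T(G) \to \KK$ are ring
homomorphisms, called the {\bf species}. They separate the elements of
$T(G)$. As in \cite{Bar}, we put
$$m_G(Q,s;P,\phi) = \epsilon_{Q,s}[M_{P,\phi}] \; , \qquad
  n_G(Q,s;P,\phi) = \epsilon_{Q,s}[N_{P,\phi}] \; .$$
With the indices taken up to conjugacy, these are the entries of two
invertible matrices. The entries $m_G^{-1}(P,\phi;Q,s)$ and
$n_G^{-1}(P,\phi;Q,s)$ of the inverses are the coordinates of the
primitive idempotents in the two bases.

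We define the {\bf field of values} $\QQ(M)$ to be the field generated
by all the numbers $\epsilon_{Q,s}[M]$. These numbers include the values
of the ordinary character of the trivial source lift of $M$, which in
turn include the values of the Brauer character of $M$.

If $H \leq G$ has Sylow $p$-subgroup $P$, then $M_{P,1}$ is the unique
indecomposable summand of $\FF[G/H]$ with a trivial submodule. It is
also the unique one with a trivial quotient.

The group $T(G)$ is spanned by the classes of the {\bf monomial}
modules $\Ind_V^G(\FF_\nu)$, where $V \leq G$ and $\nu$ is a linear
Brauer character of $V$; see \cite{Dre75}. If $\dot{s} \in N_G(Q)$ is
a $p'$-element lifting $s$, then
$$\epsilon_{Q,s}[\Ind_V^G(\FF_\nu)] =
  \sum_{gV \subseteq G \,:\, \la Q, \dot{s} \ra \leq {}^g V}
  {}^g \nu(\dot{s}) \; .$$
It follows that $\Gamma$ acts on $T(G)$, through a finite quotient, in
such a way that
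$$\epsilon_{Q,s}(\gamma \xi) = \gamma(\epsilon_{Q,s}(\xi)) \; , \qquad
  \gamma[\Ind_V^G(\FF_\nu)] = [\Ind_V^G(\FF_{\gamma\nu})]$$
for $\gamma \in \Gamma$ and $\xi \in T(G)$. The stabilizer of $[M]$ is
$\Gal(\KK/\QQ(M))$.

Let $\Gamma_0$ be the closed subgroup of $\Gamma$ generated by the
automorphisms that act on roots of unity as $\zeta \mapsto \zeta^p$ and
$\zeta \mapsto \zeta^{-1}$. By the Kronecker--Weber Theorem, the number
fields in $\KK$ fixed by $\Gamma_0$ are precisely the real abelian
number fields in which $p$ splits completely.

\begin{pro} \label{2.1}
For any $G$, the group $\Gamma_0$ permutes the classes of the
indecomposable trivial source $\FF G$-modules, and it fixes the class
of each Scott module.
\end{pro}

\begin{proof}
The two generators act as the Frobenius twist and as duality, since
they do so on monomial modules. Both operations preserve
indecomposability, and both fix the permutation modules and the trivial
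module. Now apply the above characterization of $M_{P,1}$.
\end{proof}

\begin{pro} \label{2.2}
Suppose that $G$ is $p$-solvable. Then $\Gamma$ permutes the
irreducible Brauer characters $\phi$ of each $\oo{N}_G(P)$, and
$\gamma[N_{P,\phi}] = [N_{P,\gamma\phi}]$ for all $\gamma \in \Gamma$.
\end{pro}

\begin{proof}
By the Fong--Swan Theorem \cite[10.1]{Nav98}, $\phi$ lifts to an
ordinary character. So $\gamma\phi$ is a Brauer character. Since the
same argument applies to $\gamma^{-1}$, it is irreducible. Let
$\hh{\phi}$ be the Brauer character of $E_\phi$. The orthogonality
relations give $\gamma\hh{\phi} = \hh{\gamma\phi}$. By
\cite[3.4]{Bar}, $n_G(Q,s;P,\phi)$ is a linear combination of values of
$\hh{\phi}$, with rational coefficients independent of $\phi$.
\end{proof}

In particular, for $p$-solvable $G$, we have $\QQ(N_{P,1}) = \QQ$. The
next theorem says that the summand $M_{P,1}$ is subject to no
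constraint on its field of values beyond Proposition \ref{2.1}.

\begin{thm} \label{2.3}
For any prime $p$ and any number field $\LL$, the following conditions
are equivalent.

\noin {\bf (a)} $\LL$ is real and abelian over $\QQ$, and $p$ splits
completely in $\LL$.

\noin {\bf (b)} $\LL = \QQ(M)$ for a Scott module $M$ of some finite
group.

\noin {\bf (c)} $\LL = \QQ(M)$ for a Scott module $M$, with abelian
vertex, of some solvable group of derived length at most $5$.

\noin Moreover, in {\rm (c)}, we can choose $M$ such that the values of
its Brauer character already generate $\LL$.
\end{thm}

Condition (a) passes to subfields. So the theorem remains true if
$\QQ(M)$ is replaced by the field of values of the ordinary character
or of the Brauer character.

\begin{cor} \label{2.4}
Given $\gamma \in \Gamma$, the following conditions are equivalent.

\noin {\bf (a)} $\gamma \in \Gamma_0$.

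\noin {\bf (b)} For every solvable $G$ and every trivial source
$\FF G$-module $M$, the element $\gamma[M]$ is the class of a module.

\noin {\bf (c)} $\gamma(m_G(Q,s;P,\phi)) = m_G(Q,s;P,\gamma\phi)$ for
every solvable $G$ and all indices.

\noin {\bf (d)} $\gamma(m_G^{-1}(P,\phi;Q,s)) =
m_G^{-1}(P,\gamma\phi;Q,s)$ for every solvable $G$ and all indices.
\end{cor}

\begin{proof}
Proposition \ref{2.1} shows that (a) implies (b). Assume (b). Since
$\gamma$ has finite order on $T(G)$, it permutes the classes of
modules, and hence it permutes the indecomposable ones. By the Green
correspondence, the members of the two bases indexed by subgroups of
order less than $|P|$ have the same span, and
$[M_{P,\phi}] \equiv [N_{P,\phi}]$ modulo that span. Proposition
\ref{2.2} therefore gives
$\gamma[M_{P,\phi}] \equiv [M_{P,\gamma\phi}]$. Both sides are classes
of indecomposable modules, so they are equal. This is (c). Inverting
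matrices shows that (c) and (d) are equivalent. Finally, assume (c).
Taking $\phi = 1$, we see that $\gamma$ fixes $\QQ(M)$ pointwise for
every Scott module $M$ of a solvable group. By Theorem \ref{2.3}, those
fields exhaust the fixed field of $\Gamma_0$. Hence (a) holds.
\end{proof}

This is the obstruction mentioned in the abstract. Consider any
expression formed, by field operations, from rational numbers attached
to $G$, $P$, $Q$, $s$, from the values of $\phi$ and $\hh{\phi}$, and
from the values of characters summed over all the irreducible ordinary
or Brauer characters of subquotients of $G$. The formulas in \cite{Bar}
for $n_G$ and $n_G^{-1}$ are of this kind. When $G$ is solvable,
applying $\gamma \in \Gamma$ to such an expression has the same effect
as replacing $\phi$ by $\gamma\phi$. But $\Gamma_0 \neq \Gamma$, since
$p$ splits in some real quadratic field. So no such expression can give
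$m_G$ or $m_G^{-1}$ for all solvable $G$.

\section{Proof of the realization theorem}

In Theorem \ref{2.3}, plainly (c) implies (b). By Proposition
\ref{2.1}, (b) implies (a). Our task is to construct the group in (c).
We first reduce that task to a problem about projective summands of
permutation modules.

For a subgroup $H$ of $G$, write $H^+ \in \FF G$ for the sum of its
elements. Write $S_\phi$ for the simple module with Brauer character
$\phi$. The next lemma is well-known; compare \cite{Rob89}.

\begin{lem} \label{3.1}
Let $\phi$ be an irreducible Brauer character of $G$ and let $\nu$ be a
linear Brauer character of $H \leq G$, regarded as a homomorphism
$H \to \FF^\times$. The multiplicity of $E_\phi$ as a summand of
$\Ind_H^G(\FF_\nu)$ is the rank of $\sum_{h \in H} \nu(h^{-1}) h$ on
$S_\phi$.
\end{lem}

\begin{proof}
Let $X$ be indecomposable. A non-zero map $X \to S_\phi$ that factors
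through a projective module lifts to a surjection $X \to E_\phi$, which
must be an isomorphism. So, for any module $X$, the multiplicity of
$E_\phi$ in $X$ is the dimension of the space of maps $X \to S_\phi$
factoring through projectives. For $X = \Ind_H^G(\FF_\nu)$, Frobenius
reciprocity identifies that space with the space of $\FF H$-maps
$\FF_\nu \to S_\phi$ factoring through projectives. These are the
relative traces from the trivial subgroup.
\end{proof}

\begin{lem} \label{3.2}
Suppose that $G$ is solvable. Let $\phi$, $H$, $\nu$ be as above, and
suppose that the Sylow subgroups of $G/\ker(S_\phi)$ are abelian for
all primes other than $p$. Then, for all $\gamma \in \Gamma$, the
multiplicity of $E_\phi$ in $\Ind_H^G(\FF_\nu)$ equals that of
$E_{\gamma\phi}$ in $\Ind_H^G(\FF_{\gamma\nu})$.
\end{lem}

\begin{proof}
Write $S_\phi = \Ind_V^G(S)$ with $S$ primitive. The group
$\oo{V} = V/\ker(S)$ inherits the condition on Sylow subgroups, and
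$O_p(\oo{V}) = 1$. So its Fitting subgroup is abelian. By Clifford's
Theorem, that subgroup acts on $S$ by scalars and is central. As
$\oo{V}$ is solvable, it must be abelian. Thus $S = \FF_\mu$ for some
linear $\mu$, and $S_{\gamma\phi} = \Ind_V^G(\FF_{\gamma\mu})$. By
Mackey decomposition, the rank in Lemma \ref{3.1} is the number of
double cosets $HgV$ such that $H \cap {}^g V$ is a $p'$-group on which
$\nu$ and ${}^g \mu$ agree. That number is unchanged when $\gamma$ is
applied to both $\nu$ and $\mu$.
\end{proof}

We now enlarge $G$ so that the non-projective summands of a permutation
module merge into a single Scott module.

\begin{pro} \label{3.3}
Let $H \leq G$ have order divisible by $p$. There exist an elementary
abelian $p$-group $B$, a semidirect product $\wt{G} = B \rtimes G$ and
a Scott $\FF \wt{G}$-module $M$, with vertex isomorphic to a Sylow
$p$-subgroup of $H$, such that
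$$M \oplus \bigoplus_\phi \wt{E}_\phi^{\,\oplus \dim(H^+ S_\phi)}$$
is a permutation module. Here $\phi$ runs over the irreducible Brauer
characters of $G$, and $\wt{E}_\phi$ is the projective cover of
$S_\phi$ as an $\FF \wt{G}$-module.
\end{pro}

\begin{proof}
Let $B$ be the left ideal of $\FF_p G$ generated by the elements
$h - 1$ with $h \in H$. The map $h \mapsto h-1$ is a $1$-cocycle. So
$\wt{H} = \{ (h-1,h) : h \in H \}$ is a complement to $B$ in
$B \rtimes H$.

Let $y = (b,g) \in \wt{G}$ with $g \notin H$. We claim that
$\wt{H} \cap {}^y \wt{H}$ is a $p'$-group. Suppose that $(h-1,h)$ lies
in the intersection. Then $h' = g^{-1}hg$ lies in $H$, and
$$h - 1 = g(h'-1) + (1-h)b \; .$$
Discard the terms supported outside $H$. We obtain
$(h-1)(1+b_0) = 0$, where $b_0 \in \FF_p H$ has augmentation $0$. The
coefficients of $1 + b_0$ are therefore constant on the cosets
$\la h \ra x$. Their sum is $1$, so $p$ does not divide the order of
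$h$. This proves the claim.

Put $X = \FF[\wt{G}/\wt{H}]$. The algebra $\End_{\FF \wt{G}}(X)$ has a
basis indexed by the double cosets $\wt{H}y\wt{H}$, and the basis
element indexed by $y$ factors through
$\FF[\wt{G}/(\wt{H} \cap {}^y \wt{H})]$. By the claim, that module is
projective when $y \notin BH$. The remaining basis elements span a
subalgebra isomorphic to the endomorphism algebra of the
$\FF(BH)$-module $\FF[BH/\wt{H}]$. This module restricts to the regular
$\FF B$-module, so the subalgebra is local. The stable endomorphism
algebra of $X$ is a quotient of it. Hence $X$ has at most one
non-projective indecomposable summand, counted with multiplicity. The
Scott summand $M$ is such a summand, since $p$ divides $|\wt{H}|$.

The simple $\FF \wt{G}$-modules are the inflations of the $S_\phi$, and
$\wt{H}^+$ acts on them as $H^+$ does. Lemma \ref{3.1} completes the
proof.
\end{proof}

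Fix a field $\LL$ satisfying condition (a) of Theorem \ref{2.3}. Choose
$n \geq 3$, prime to $p$, such that $\LL$ is contained in the $n$-th
cyclotomic field. Let $\Lambda \leq (\ZZ/n)^\times$ be the subgroup
corresponding to $\LL$. Then $\Lambda$ contains $p$ and $-1$. Let
$\Sigma = \la \sigma \ra$ be cyclic of order $n$ and put
$$\Delta = \Sigma \rtimes \Lambda \; , \qquad \ell = |\Lambda| \; ,$$
where $\Lambda$ acts by power maps. For a Brauer character $\tau$ of
$\Sigma$ and $a \in (\ZZ/n)^\times$, we define
$\tau^{(a)}(x) = \tau(x^a)$. Thus $\gamma\tau = \tau^{(a)}$ whenever
$\gamma$ raises the $n$-th roots of unity to the power $a$.

The next result is the main step.

\begin{pro} \label{3.4}
There exist an abelian $p$-group $U$ on which $\Delta$ acts, a finite
$\Delta$-set $I$ and a $\Delta$-map $I \ni i \mapsto u_i \in U$ with
the following properties.

\noin {\bf (1)} The elements $u_i$ generate $U$, and they are not all
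distinct.

\noin {\bf (2)} Let $\tau_0$ be the Brauer character of $\Sigma$ on the
ideal $\FF U \prod_{i \in I}(u_i - 1)$. Then
$\tau_0^{(a)} \neq \tau_0$ for all
$a \in (\ZZ/n)^\times - \Lambda$.
\end{pro}

\begin{proof}
For an abelian $p$-group $U$, let $\gr(U)$ be the graded algebra
associated with the radical filtration of $\FF U$. For $u \in U$, let
$\oo{u}$ be the class of $u-1$ in degree $1$. The map
$u \mapsto \oo{u}$ is a homomorphism, and it identifies the degree $1$
part with $\FF \otimes_\ZZ U$. If $U$ is a direct product of cyclic
groups $\la z_j \ra$ of orders $q_j$, then $\gr(U)$ is the polynomial
algebra on the $\oo{z}_j$ modulo the relations
$\oo{z}_j^{\,q_j} = 0$. Its socle is its top homogeneous component,
which has dimension $1$. We shall construct a product whose leading
form is non-zero and lies exactly two degrees below the top. Write
$e_d$ for the $d$-th elementary symmetric function.

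\smallskip
{\it Step 1: a product of quadratic invariants.}
Let $f$ be the order of $p$ modulo $n$. Let $W$ be the field
$\FF_{p^f}$, with $\sigma$ acting as a primitive $n$-th root of unity
$\zeta$. Put $U_1 = W \oplus W^*$, the dual taken over $\FF_p$. Then
$$\gr(U_1) = \FF[X_k, Y_k : 0 \leq k < f] \, / \, (X_k^p, Y_k^p) \; ,$$
where $\sigma$ multiplies $X_k$ by $\zeta^{p^k}$ and $Y_k$ by
$\zeta^{-p^k}$. For $v \in U_1$, define
$$\beta(v) = e_2({}^x \oo{v} : x \in \Sigma) \in \gr(U_1) \; .$$
There are no non-zero $\Sigma$-invariants in degree $1$. So, for
$w \in W$ and $w' \in W^*$,
$$\beta(w+w') - \beta(w) - \beta(w')
  = \sum_{x \neq y} {}^x \oo{w} \; {}^y \oo{w'}
  = - \sum_{x \in \Sigma} {}^x (\oo{w} \, \oo{w'}) \; .$$
Each $X_k Y_k$ is $\Sigma$-invariant and lies in the $\FF$-span of the
products $\oo{w} \, \oo{w'}$. Since $p \nmid n$, it therefore lies in
the $\FF$-span of the $\beta(v)$. Now $\prod_k (X_k Y_k)^{p-1} \neq 0$.
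Expanding, and writing $t = f(p-1) - 1$, we find
$v_0, \ldots, v_t \in U_1$ such that
$$\beta(v_0) \beta(v_1) \cdots \beta(v_t) \neq 0 \; .$$
This product has the top degree $2t+2$. The subalgebra generated by the
classes of the elements of a proper subgroup of $U_1$ vanishes in that
degree. So the $\Sigma$-conjugates of $v_0, \ldots, v_t$ generate
$U_1$.

\smallskip
{\it Step 2: symmetrizing under $\Lambda$.}
Let $U_0 = \Ind_\Sigma^\Delta(U_1) =
\prod_{\lambda \in \Lambda} {}^\lambda U_1$. The algebra $\gr(U_0)$ is
the tensor product of the algebras $\gr({}^\lambda U_1)$. It is
multigraded accordingly, and its top degree is $\ell(2t+2)$. Define
indexed families $\Phi_\alpha$ of elements of $U_0$, and integers
$d_\alpha$, by
$$\Phi_0 = ({}^y v_0 : y \in \Delta) \; , \qquad d_0 = 2\ell - 2 \; ,$$
$$\Phi_{j,\lambda} = ({}^y v_j : y \in \Sigma\lambda) \; , \qquad
  d_{j,\lambda} = 2 \qquad
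  (1 \leq j \leq t, \; \lambda \in \Lambda) \; .$$
The group $\Delta$ permutes these families. Put
$$\eta = \prod_\alpha e_{d_\alpha}(\oo{w} : w \in \Phi_\alpha)
  \in \gr(U_0) \; .$$
Its degree is $\ell(2t+2) - 2$. The factor indexed by $(j,\lambda)$ is
${}^\lambda \beta(v_j)$. The factor indexed by $0$ has
$\prod_{\lambda \neq 1} {}^\lambda \beta(v_0)$ as its component of
degree $0$ in $\gr(U_1)$ and of degree $2$ in each other tensor factor.
So one multihomogeneous component of $\eta$ is
$$\beta(v_1) \cdots \beta(v_t) \prod_{\lambda \neq 1}
  {}^\lambda \big( \beta(v_0) \cdots \beta(v_t) \big) \; .$$
By Step 1, we deduce that $\eta \neq 0$.

\smallskip
{\it Step 3: extracting $\eta$ from a product of linear forms.}
Choose a power $q$ of $p$ with $q \geq n\ell + 3$. Let
$$U = U_0 \times \prod_\alpha \la z_\alpha \ra \; ,$$
written multiplicatively, where each $z_\alpha$ has order $q$ and
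$\Delta$ permutes the $z_\alpha$ as it permutes the families. Write
$|\Phi_\alpha|$ for the number of terms of $\Phi_\alpha$, which is
$n\ell$ or $n$. Let $(u_i : i \in I)$ consist, for each $\alpha$, of
the elements $z_\alpha w$ with $w$ running over the terms of
$\Phi_\alpha$, together with $q - 1 + d_\alpha - |\Phi_\alpha|$ copies
of $z_\alpha$. The indexing is $\Delta$-equivariant. Each $z_\alpha$
occurs at least twice. So, by Step 1, property (1) holds.

Let $J$ be the radical of $\FF U$ and put $N = |I|$. The element
$\pi = \prod_i (u_i - 1)$ is $\Delta$-invariant and lies in $J^N$. Its
class in $J^N/J^{N+1}$ is
$$\oo{\pi} = \prod_\alpha \Big(
  \oo{z}_\alpha^{\; q-1+d_\alpha-|\Phi_\alpha|}
  \prod_{w \in \Phi_\alpha} (\oo{z}_\alpha + \oo{w}) \Big) \; .$$
Regard $\gr(U)$ as a free $\gr(U_0)$-module on the monomials in the
$\oo{z}_\alpha$. The coefficient of
$\prod_\alpha \oo{z}_\alpha^{\,q-1}$ in $\oo{\pi}$ is $\eta$. Also,
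$N = \sum_\alpha (q-1+d_\alpha)$, so the top degree of $\gr(U)$ is
$N+2$.

\smallskip
{\it Step 4: the eigenvalues of $\sigma$.}
Put $D = \FF U \pi$. The group $\Sigma$ acts trivially on $D/JD$. It
also acts trivially on $J^2 D$, because
$J^2 D \subseteq J^{N+2} = \FF U^+$. The $\FF\Sigma$-module $JD/J^2 D$
is a quotient of $J/J^2$. Since $p, -1 \in \Lambda$, every eigenvalue
of $\sigma$ on $D$ therefore lies in
$\{1\} \cup \{ \zeta^\lambda : \lambda \in \Lambda \}$.

The element $\eta$ is not in the socle of $\gr(U_0)$. So
$\omega\eta \neq 0$ for some $\sigma$-eigenvector $\omega$ of degree
$1$ in $\gr(U_0)$. Then $\omega\oo{\pi}$ is a non-zero eigenvector in
the image of $JD$ in $J^{N+1}/J^{N+2}$. Hence some $\zeta^\lambda$ with
$\lambda \in \Lambda$ is an eigenvalue of $\sigma$ on $D$. If
$\tau_0^{(a)} = \tau_0$, then $\zeta^{a\lambda}$ is an eigenvalue too,
and so $a \in \Lambda$. This proves (2).
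\end{proof}

Fix $U$ and $(u_i : i \in I)$ as in the proposition. Let
$C = \la c \ra$ be a cyclic $p$-group whose order $q$ is a multiple of
the exponent of $U$. Let $\Delta$ act on $A = C^I$ by permuting the
standard generators $c_i$. Define $R$ to be the kernel of the
epimorphism $A \to U$ such that $c_i \mapsto u_i$. By property (1), $R$
is a non-trivial $\Delta$-stable subgroup.

Let $\Omega = (c-1)\FF C$. For an integer $m \geq 0$, we form the
$\FF(A \rtimes \Delta)$-module
$$Y_m = \big( \Omega \oplus (\FF C)^m \big)^{\otimes I} \; ,$$
where $\Delta$ permutes the tensor factors. The subspace $R^+ Y_m$ is
an $\FF\Delta$-module. Let $\tau_m$ be its Brauer character on
$\Sigma$. The next lemma shows that this agrees with our earlier use of
the symbol $\tau_0$.

\begin{lem} \label{3.5}
We have $R^+ Y_0 \cong \FF U \prod_i (u_i - 1)$ as
$\FF\Delta$-modules. For all but finitely many $m$,
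$$\{ a \in (\ZZ/n)^\times : \tau_m^{(a)} = \tau_m \} = \Lambda \; .$$
\end{lem}

\begin{proof}
We can identify $Y_0$ with the ideal $\FF A \prod_i (c_i - 1)$. The
$\Delta$-equivariant isomorphism $R^+ \FF A \to \FF U$, sending $R^+ y$
to the image of $y$, gives the first assertion.

Expanding the tensor power decomposes $Y_m$ into $\FF A$-submodules
indexed by the functions $I \to \{0, \ldots, m\}$. The summand for a
function with zero set $X$ is
$$Y(X) = \Omega^{\otimes X} \otimes (\FF C)^{\otimes (I-X)} \; .$$
An element $x \in \Sigma$ permutes the summands, and only those that it
stabilizes contribute to the Brauer character at $x$. Therefore
\begin{equation} \label{poly}
\tau_m(x) = \sum_{X \subseteq I \,:\, xX = X} m^{\,o(x,X)} \,
  \rho_X(x) \; ,
\end{equation}
where $o(x,X)$ is the number of $\la x \ra$-orbits on $I - X$ and
$\rho_X$ is the Brauer character of $\la x \ra$ on $R^+ Y(X)$. Thus
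$\tau_m(x)$ is a polynomial in $m$ with constant term $\tau_0(x)$. By
Proposition \ref{3.4}, for each $a \notin \Lambda$, the equality
$\tau_m^{(a)} = \tau_m$ holds for only finitely many $m$. For
$a \in \Lambda$ it holds for all $m$, because $\tau_m$ is the
restriction of a Brauer character of $\Delta$.
\end{proof}

It remains to realize $Y_m$ as the restriction of a simple module. Let
$r$ be a prime with $r \equiv -1$ modulo $q$ and $r \nmid 2n$. Write
$r = (m+1)q - 1$. Choose a non-zero alternating $\FF_r$-bilinear form
$\la - , - \ra$ on $\FF_{r^2}$. Let $K_0 = \FF_{r^2} \times \FF_r$ be
the extraspecial group with multiplication
$$(v,s)(v',s') = (v + v', \, s + s' + \la v, v' \ra) \; .$$
Identify $C$ with the subgroup of order $q$ in $\FF_{r^2}^\times$. Its
elements have norm $1$, so they preserve the form. Thus $C$ acts on
$K_0$ by multiplication in the first coordinate, fixing the centre. For
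each non-trivial linear character $\theta$ of the centre, $K_0$ has a
unique simple module $L_\theta$ lying over $\theta$, and it has
dimension $r$. Since $C$ is cyclic, $L_\theta$ extends to
$K_0 \rtimes C$. The next lemma is a calculation of Hall--Higman
\cite{HH56}.

\begin{lem} \label{3.6}
As an $\FF C$-module, $L_\theta \cong \Omega \oplus (\FF C)^m$.
\end{lem}

\begin{proof}
The images of the $r^2$ elements $(v,0)$ span $\End_\FF(L_\theta)$, so
they form a basis. The group $C$ permutes them, fixing one and acting
freely on the rest. Hence
$$\dim \End_{\FF C}(L_\theta) = 1 + (r^2-1)/q
  = (q-1)(m+1)^2 + m^2 \; .$$
Let $k_j$ be the number of Jordan blocks of $c$ of size at least $j$,
for $1 \leq j \leq q$. Then $\sum_j k_j = (m+1)q - 1$, and the above
dimension is $\sum_j k_j^2$. The value found is the least possible for
$q$ integers with that sum. For a non-increasing sequence, it is
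attained only by $(m+1, \ldots, m+1, m)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{2.3}]
By Dirichlet's Theorem, we can choose $r$ such that $m$ satisfies the
conclusion of Lemma \ref{3.5}. Let $K$ be the central product of copies
of $K_0$ indexed by $I$. That is, $K$ is the quotient of $K_0^I$ by the
central elements $(0,s_i)_{i \in I}$ with $\sum_i s_i = 0$. It is an
extraspecial $r$-group, and $A \rtimes \Delta$ acts on it, fixing
$Z(K)$. Put
$$H = R \rtimes \Sigma \; , \qquad G = K \rtimes H \; .$$
Apply Proposition \ref{3.3} to obtain a group $\wt{G}$ and a Scott
module $M$. Then $\wt{G}$ is solvable of derived length at most $5$,
and the vertex of $M$ is isomorphic to the abelian group $R$.

Write $\delta(\phi) = \dim(H^+ S_\phi)$. Classes of permutation modules
are fixed by $\Gamma$. So Propositions \ref{2.2} and \ref{3.3} give
$$\gamma[M] - [M] = \sum_\phi
  \big( \delta(\gamma\phi) - \delta(\phi) \big) \,
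  [\wt{E}_{\gamma\phi}] \; .$$
The Brauer characters of the projective indecomposable modules are
linearly independent. Therefore $\gamma$ fixes $[M]$ if and only if it
fixes the Brauer character of $M$, and this happens if and only if
$\delta(\gamma\phi) = \delta(\phi)$ for all $\phi$.

The Sylow subgroups of $G/Z(K)$ are abelian. By Lemmas \ref{3.1} and
\ref{3.2}, we have $\delta(\gamma\phi) = \delta(\phi)$ for all $\gamma$
whenever $Z(K)$ acts trivially on $S_\phi$.

Now let $\theta$ be a non-trivial linear character of $Z(K)$. The group
$(K_0 \rtimes C)^I \rtimes \Delta$ acts on $L_\theta^{\otimes I}$, and
the action factors through $K \rtimes (A \rtimes \Delta)$. The
restriction to $K$ is the unique simple module over $\theta$. Let
$\phi_\theta$ be the Brauer character of the restriction to $G$. By
Clifford theory, and since $R$ is a normal $p$-subgroup of $H$, the
irreducible Brauer characters of $G$ over $\theta$ are the products
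$\phi_\theta \psi^{-1}$, where $\psi$ is a linear character of
$\Sigma$.

By the character formula for tensor induction, the value of
$\phi_\theta$ at a $p'$-element is a product of values of the Brauer
character of $L_\theta$, one for each cycle on $I$. They are taken at
$p'$-elements of $K_0 \rtimes C$ which do not depend on $\theta$. Those
elements lie in $K_0$. Hence
$\gamma\phi_\theta = \phi_{\gamma\theta}$.

By Lemma \ref{3.6}, the restriction of $L_\theta^{\otimes I}$ to
$A \rtimes \Delta$ is $Y_m$, whatever $\theta$ may be. Since
$H^+ = \Sigma^+ R^+$, it follows that $\delta(\phi_\theta \psi^{-1})$
is the multiplicity of $\psi$ in $\tau_m$. Likewise,
$\delta(\gamma(\phi_\theta \psi^{-1}))$ is the multiplicity of
$\gamma\psi$ in $\tau_m$.

We have shown that $\gamma$ fixes $[M]$ if and only if
$\gamma\tau_m = \tau_m$. By the choice of $m$, this holds if and only
if $\gamma$ fixes $\LL$ pointwise. So $\QQ(M)$ and the field generated
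by the Brauer character of $M$ are both equal to $\LL$.
\end{proof}

\section{The role of the extraspecial subgroup}

The group $G$ in the proof has just one non-abelian Sylow subgroup,
namely $K$. Without such a subgroup at a prime other than $p$, all the
Galois symmetry survives.

\begin{thm} \label{4.1}
Let $G$ be a solvable group whose Sylow subgroups are abelian for all
primes other than $p$. Then
$\gamma[M_{P,\phi}] = [M_{P,\gamma\phi}]$ for all $\gamma \in \Gamma$
and all $(P,\phi)$. In particular, every Scott $\FF G$-module has field
of values $\QQ$.
\end{thm}

\begin{proof}
For $\xi \in T(G)$, let $\kappa_{P,\phi}(\xi)$ be the coefficient of
$[M_{P,\phi}]$ in $\xi$. We must show that
$\kappa_{P,\gamma\phi}(\gamma\xi) = \kappa_{P,\phi}(\xi)$. By
linearity, we may assume that $\xi = [X]$ with
$X = \Ind_V^G(\FF_\nu)$. By \cite[3.2]{Bro85}, $\kappa_{P,\phi}[X]$ is
the multiplicity of $E_\phi$ in $X[P]$. The module $X[P]$ is the direct
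sum of the lines $g \otimes \FF_\nu$ with $P \leq {}^g V$. Grouping
those lines into $N_G(P)$-orbits expresses $X[P]$ as a direct sum of
monomial modules. Replacing $\nu$ by $\gamma\nu$ applies $\gamma$ to
each of the inducing linear characters. The required equality now
follows from Lemma \ref{3.2}, applied to $\oo{N}_G(P)$.
\end{proof}

We made no attempt, in Proposition \ref{3.4}, to keep the groups small.
For particular fields, a much shorter product can serve. Let $p = q = 7$
and $n = 8$, with $\Lambda = \{ \pm 1 \}$, so that
$\LL = \QQ(\sqrt{2})$. Let $U$ be the additive group of $\FF_{49}$,
where $\sigma$ acts as a primitive eighth root of unity $\zeta$ and
$-1 \in \Lambda$ acts as the field automorphism. Let the $u_i$ be the
eight powers of $\zeta$. In suitable eigenvector coordinates,
$\gr(U) = \FF[X,Y]/(X^7,Y^7)$, and the leading form of
$\pi = \prod_i (u_i - 1)$ is
$$\prod_{k=0}^{7} (\zeta^k X + \zeta^{-k} Y) = -(X^4 - Y^4)^2
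  = 2X^4 Y^4 \; .$$
This monomial generates an ideal of dimension $9$. On the other hand,
the first three radical layers of $\FF U \pi$ have dimensions at most
$1$, $2$, $3$, and $J^3 \pi$ lies in $J^{11}$, which has dimension $3$.
So the ideal of leading forms of $\FF U \pi$ is exactly $(X^4 Y^4)$.
Taking $\zeta$ to correspond to a complex root with
$\zeta + \zeta^{-1} = \sqrt{2}$, we get
$$\tau_0(\sigma) = (1 + \zeta + \zeta^2)(1 + \zeta^{-1} + \zeta^{-2})
  = 3 + 2\sqrt{2} \; .$$
Since $\sigma$ is transitive on $I$, equation (\ref{poly}) gives
$\tau_m(\sigma) = m + 3 + 2\sqrt{2}$. We may take $r = 13$ and $m = 1$.
Thus, for $G = 13^{1+16} \rtimes (7^6 \rtimes C_8)$ in characteristic
$7$, there are two Galois conjugate projective indecomposable modules
that occur with different multiplicities in the permutation module on
the cosets of $7^6 \rtimes C_8$.

\end{document}
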